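\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{{\cal P}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\ $\Box$\par\medskip}
\newcommand{\rem}{\noindent{\bf Remark.} }

\title{The Tangential Markov Exponent of\\ Almost Every Analytic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that almost every compact real analytic $m$-dimensional submanifold
of $\R^d$ admits a tangential Markov inequality. Specifically, every such
manifold without boundary has a linear one-parameter deformation $M_\lambda$
for which
\[ |D_TP(a)|\le C(\deg P)^{d/m}\|P\|_{M_\lambda},\qquad a\in M_\lambda, \]
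whenever $\lambda$ is small and lies outside a set of capacity zero, and
the exponent $d/m$ cannot be lowered. Hence the threshold $1+1/m$ in the
algebraicity criterion of Bos, Levenberg, Milman and Taylor is sharp in every
dimension. The same method gives Bernstein--Walsh inequalities of optimal
order on random entire graphs, and zero estimates that are optimal up to a
logarithm on trajectories of polynomial vector fields defined over a number
field.
\end{abstract}

\section{Introduction}

Inequalities of Markov and Bernstein type for polynomials restricted to
transcendental curves and manifolds have been studied from several directions
[BLMT, BBL, BBLT, CP1, CP2, Br, CY, Bi, BS]. The basic notion is the following.

\medskip\noindent{\bf Definition.} Let $M$ be a compact $C^1$ submanifold of
$\R^d,$ possibly with boundary. Its $n$th {\it tangential Markov factor}
$\mu_n(M)$ is the least constant such that
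\[ |D_TP(a)|\le\mu_n(M)\|P\|_M \]
for every polynomial $P$ of degree at most $n,$ every $a\in M$ and every unit
vector $T$ tangent to $M$ at $a.$ The manifold admits a {\it tangential Markov
inequality of exponent} $\ell$ if $\mu_n(M)=O(n^\ell).$

\medskip Here $\|P\|_M=\max_M|P|.$ Real and complex coefficients give the same
$\mu_n(M),$ as one sees by considering ${\rm Re}(e^{i\theta}P).$ Small
exponents occur only for algebraic manifolds.

\begin{Theorem} {\rm([BLMT]).} Let $M\subset\R^d$ be a compact
$m$-dimensional $C^\infty$ submanifold without boundary. If $M$ lies in an
algebraic variety of dimension $m,$ then $\mu_n(M)=O(n).$ If it does not, then
$M$ admits no tangential Markov inequality of exponent $\ell<1+1/m.$
\end{Theorem}

A transcendental manifold may or may not admit such an inequality. An analytic
arc admitting none is constructed in [BLMT]. On the other hand Bos, Brudnyi
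and Levenberg [BBL] obtained the exponent four on the arcs $y=e^{t(x)},$ $t$ a
polynomial, and this is sharp [BBLT]. They singled out as the main question
that of determining which manifolds admit a tangential Markov inequality.
Later positive results concern graphs of entire functions [CP2, Br] and
solutions of differential equations [CY, Bi]. Comte and Yomdin [CY] also proved
polynomial zero estimates on graphs of random power series in one variable.
Markov's inequality for the {\it full} gradient has just been shown to be
equivalent to H\"older continuity of the Green function [BP], but that
characterization does not apply to our manifolds, which are pluripolar.

If $M$ lies in no algebraic hypersurface, a count of dimensions shows that the
exponent is at least $d/m.$ It is then natural to ask what the exponent of a
typical manifold is, and in particular whether the number $1+1/m$ in
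Theorem 1.1 is the right one. For $m\ge2$ we know of no earlier example of a
hypersurface attaining it. Indeed Brudnyi [Br] points out, for the closely
related Bernstein inequality, that no transcendental entire graph in
$\C^{m+1}$ was known with exponent less than two.

We settle these questions, and so answer the question of [BBL] for almost every
analytic manifold. By an analytic manifold with boundary we mean a compact
domain with $C^1$ boundary in a real analytic manifold. Precisely, we prove

\begin{Theorem}
Suppose that $1\le m<d.$ There is a real analytic map $g:(-1,1)^m\to\R^d$ with
the following property. Let $M\subset(-1,1)^d$ be any compact real analytic
submanifold of dimension $m,$ with the coordinates so numbered that
$\pi(x)=(x_1,\dots,x_m)$ has rank $m$ somewhere on $M.$ Put
\[ M_\lambda=\{x+\lambda g(\pi(x))\,:\,x\in M\},\qquad
-\lambda_0<\lambda<\lambda_0, \]
where $\lambda_0$ is so small that these maps embed $M.$ Then for every
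$\lambda$ outside a set of logarithmic capacity zero there is a constant $C$
such that, for all $n\ge1,$
\[ C^{-1}n^{d/m}\le\mu_n(M_\lambda)\le Cn^{d/m} \]
if $M$ has no boundary, and $\mu_n(M_\lambda)\le Cn^{2d/m}$ if $M$ has a
boundary.
\end{Theorem}

A set of capacity zero has Hausdorff dimension zero. Some exceptional set is
needed, since $M=M_0$ is arbitrary. For plane arcs the theorem gives the
exponent four of [BBL]. Taking for $M$ a sphere in $\R^{m+1}$ we obtain

\begin{Corollary}
For every $m\ge1$ there is a compact real analytic hypersurface of $\R^{m+1},$
without boundary and not algebraic, which admits a tangential Markov
inequality of exponent $1+1/m.$ Thus Theorem 1.1 is sharp.
\end{Corollary}

Our second result supplies the entire graphs that were missing in [Br]. For
curves it also gives the exact constant, which Coman and Poletsky [CP1] found
for the graph of $e^z.$

\begin{Theorem}
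Suppose that $1\le m<d$ and let
\[ h(z)=\sum_{\beta\in\Z_+^m}\frac{c_\beta z^\beta}
{(\ln(|\beta|+3))^{|\beta|}}\qquad(z\in\C^m), \]
where the components of the vectors $c_\beta\in\R^{d-m}$ are independent and
uniformly distributed on $[-1,1].$ Let $M_P(r)$ be the maximum of
$|P(z,h(z))|$ on the polydisk $\max_i|z_i|\le r,$ and set
\[ B_n(r_1,r_2)=\sup_{P\ne0,\ \deg P\le n}
\frac{\ln(M_P(r_2)/M_P(r_1))}{\ln(r_2/r_1)}. \]
There is a constant $C=C(m,d)$ such that, almost surely, for all
$0<r_1<r_2$ and all sufficiently large $n,$
\[ C^{-1}n^{d/m}\le B_n(r_1,r_2)\le Cn^{d/m}. \]
If $m=1,$ then almost surely $B_n(r_1,r_2)\sim n^d/d!,$ and the largest number
of zeros of $P(z,h(z))$ in a given disk $|z|\le r,$ for $P\ne0$ of degree at
most $n,$ is also asymptotic to $n^d/d!.$
\end{Theorem}

Randomness may be replaced by arithmetic, and this yields explicit examples.

\begin{Theorem}
Let $\xi$ be a polynomial vector field on $\C^d$ with algebraic coefficients,
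and let $\gamma$ be a non-constant solution of $\gamma'=\xi(\gamma),$
holomorphic in a domain $\Omega\subset\C$ containing $0.$ Let $\kappa$ be the
dimension of the Zariski closure of $\gamma(\Omega).$ Suppose that $\gamma(0)$
has algebraic coordinates. Then, for $n\ge2$:

{\rm(a)} If $A\subset\Omega$ is compact, $\deg P\le n$ and
$P\circ\gamma\not\equiv0,$ then $P\circ\gamma$ has at most $Cn^\kappa\ln n$
zeros in $A,$ counted with multiplicity, where $C=C(\gamma,A).$

{\rm(b)} If $\gamma$ is real on $[a,b]\subset\Omega$ and $M=\gamma([a,b]),$
then $\mu_n(M)\le Cn^{2\kappa}(\ln n)^2.$ If $M$ is a closed orbit, then
$C^{-1}n^\kappa\le\mu_n(M)\le Cn^\kappa\ln n.$

If $\xi$ has at least one trajectory that is Zariski dense in $\C^d,$ the same
conclusions hold, with $\kappa=d,$ for almost every initial point
$\gamma(0)\in\R^d.$
\end{Theorem}

The exponent $\kappa$ in (a) cannot be lowered, since a constant times
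$n^\kappa$ zeros can be prescribed. Polynomial bounds under related hypotheses
are given in [CY, Bi]. Very recently Binyamini and Salant [BS] obtained the
bound $C(\deg P+\ln H(P))^d$ for integer polynomials of height $H(P),$ on
Zariski dense trajectories of fields satisfying a global form of Nesterenko's
D-property. Theorem 1.5 allows arbitrary complex polynomials and needs no
D-property, at the price of a logarithm and a condition on the initial point.

The proofs start, as do those in [CY], from a lower bound for a determinant of
Taylor coefficients. If one passes from the determinant to an individual
polynomial by Cramer's rule, the exponent is multiplied by the order of the
determinant. The main point below (Lemma 2.2) is that this loss can be avoided:
if one polynomial is small then so are all its multiples, and these account
for a fixed proportion of the polynomials of twice the degree. The second
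ingredient is an $m$-dimensional germ on which polynomials of degree $n$ vanish
to order at most $Cn^{d/m}$ (Lemmas 3.1 and 3.2).

\section{Extremal Functions and Determinants}

Let $X\subset\C^d$ be an irreducible algebraic variety of dimension
$\kappa\ge1.$ Except for Theorem 1.5 we shall only need $X=\C^d.$ Let $\cP_n$
be the space of restrictions to $X$ of complex polynomials of degree at most
$n,$ and let $N(n)=\dim\cP_n,$ so that $C^{-1}n^\kappa\le N(n)\le Cn^\kappa$
for $n\ge1.$ The letters $C,c$ stand for positive constants, independent of
$n$ and of the polynomials involved, which may change from line to line.

By an {\it exponent function} we mean a non-decreasing function $\phi$ on the
positive integers with $\phi(n)\ge n$ and $\phi(2n)\le C\phi(n).$ Following
[BBL], we attach to a compact set $K\subset X$ the generalized Siciak extremal
function
\[ \Phi_K(z;\phi)=\sup\{|P(z)|^{1/\phi(n)}\,:\,n\ge1,\ P\in\cP_n,\
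\|P\|_K\le1\}\qquad(z\in X). \]
Note that we evaluate it on all of $X,$ and not only on a manifold containing
$K.$ To study it we use a reference norm. Let $B_r\subset\C^\kappa$ be the
closed ball of radius $r$ about $0,$ let $\psi$ map a neighbourhood of $B_3$
biholomorphically onto an open set of regular points of $X,$ and let
$\|P\|^2$ be the mean value of $|P\circ\psi|^2$ over $B_1.$ This is a Hilbert
norm on each $\cP_n.$

\begin{Lemma}
Let $K\subset X$ be compact. There is a constant $C$ such that, for $n\ge1$
and $P,Q\in\cP_n,$
\[ \|P\|_K\le C^n\|P\|\qquad\hbox{and}\qquad\|P\|\,\|Q\|\le C^n\|PQ\|. \]
\end{Lemma}

\pf By a theorem of Sadullaev [Sa], the classical Siciak function
($\phi(n)=n$) of a non-pluripolar compact subset of an irreducible algebraic
variety is locally bounded on that variety. For $X=\C^d$ this is the usual
Bernstein--Walsh inequality. Hence $\|P\|_K\le C^n\|P\circ\psi\|_{B_{1/2}},$
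and the first estimate follows from the sub-mean value property.

For the second, suppose that $\|P\|=\|Q\|=1.$ By the first estimate there is a
$C$ for which the superharmonic function $v=Cn-\ln|P\circ\psi|$ is
non-negative on $B_3.$ Also $v(a)\le Cn$ at some $a\in B_1.$ The ball of
radius $2$ about $a$ lies between $B_1$ and $B_3,$ so the mean of $v$ over
$B_1$ is at most $4^\kappa Cn.$ Thus the mean of $\ln|P\circ\psi|$ over $B_1$
is at least $-4^\kappa Cn,$ and likewise for $Q.$ By the concavity of the
logarithm, $\ln\|PQ\|$ is at least the sum of these two means.\eop

By Lemma 2.1, $\Phi_K(\cdot\,;\phi)$ is locally bounded on $X$ if and only if
\begin{equation}\label{type}
\|P\|\le e^{C\phi(n)}\|P\|_K\qquad(n\ge1,\ P\in\cP_n).
\end{equation}
In this case we say that $K$ is {\it of type} $\phi.$

We write $|\cdot|$ for the maximum norm on $\C^N.$ For a linear map
$T:\cP_n\to\C^{N(n)}$ we let $|\det T|$ be the largest value of
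$|\det(Te_1,\dots,Te_{N(n)})|$ over all choices of monomials $e_i$ of degree
at most $n.$ When $X=\C^d$ this is just the modulus of the determinant in the
monomial basis.

\begin{Lemma}
Suppose that $n,s\ge1,$ $L\ge n+s$ and $N=N(n+s).$ Let $T:\cP_{n+s}\to\C^N$ be
a linear map with
\[ |TQ|\le e^L\|Q\|\quad(Q\in\cP_{n+s}),\qquad|\det T|\ge e^{-NL}. \]
If $0\ne P\in\cP_n$ and $\varepsilon\ge0$ are such that
$|T(PQ)|\le\varepsilon\|Q\|$ for all $Q\in\cP_s,$ then
\[ \|P\|\le\varepsilon\exp\left(CL\,\frac{N(n+s)}{N(s)}\right), \]
where $C$ depends only on $X$ and $\psi.$
\end{Lemma}

\pf Consider the singular values of $T$ with respect to $\|\cdot\|$ and the
Euclidean norm of $\C^N.$ All of them are at most $\sqrt N e^L.$ Since $X$ is
irreducible, the subspace $P\cdot\cP_s$ has dimension $N(s),$ and on it, by
Lemma 2.1,
\[ |T(PQ)|\le C^{n+s}\frac{\varepsilon}{\|P\|}\,\|PQ\|. \]
By the minimax principle, at least $N(s)$ of the singular values are at most
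$\sqrt N\,C^{n+s}\varepsilon/\|P\|.$ Each monomial in $\cP_{n+s}$ has norm at
most $C^{n+s},$ so Hadamard's inequality gives
\[ e^{-NL}\le|\det T|\le C^{(n+s)N}N^{N/2}e^{NL}
\left(C^{n+s}\frac{\varepsilon}{\|P\|}\right)^{N(s)}. \]
As $n+s\le L$ and $\ln N\le CL,$ this implies
$(\varepsilon/\|P\|)^{N(s)}\ge e^{-CNL}.$\eop

\begin{Theorem}
Let $K\subset X$ be compact, and let $n_1<n_2<\cdots$ be positive integers
with $n_{j+1}/n_j$ bounded. Suppose that for each $n$ in this sequence there
is a linear map $T_n:\cP_n\to\C^{N(n)}$ such that
\[ |T_nQ|\le e^{C\phi(n)}\|Q\|_K\quad(Q\in\cP_n),\qquad
|\det T_n|\ge e^{-CN(n)\phi(n)}. \]
Then $K$ is of type $\phi.$
\end{Theorem}

\pf Let $n\ge1$ be arbitrary and $0\ne P\in\cP_n.$ Let $n+s$ be the first term
of the sequence that is at least $2n.$ Then $n\le s\le Cn,$ so that
$\phi(n+s)\le C\phi(n)$ and $N(n+s)\le CN(s).$ By Lemma 2.1, $T=T_{n+s}$
satisfies the hypotheses of Lemma 2.2 with $L=C\phi(n),$ and for $Q\in\cP_s$
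\[ |T(PQ)|\le e^{C\phi(n)}\|P\|_K\|Q\|_K\le e^{C'\phi(n)}\|P\|_K\|Q\|. \]
Lemma 2.2, with $\varepsilon=e^{C'\phi(n)}\|P\|_K,$ gives (\ref{type}).\eop

In particular, the boundedness of the extremal function can be read off from
Vandermonde determinants. For $X=\C^d$ put
\[ {\cal V}_n(K)=\max\left\{\left|\det[z_i^\alpha]_{1\le i\le N(n),\,
|\alpha|\le n}\right|\,:\,z_1,\dots,z_{N(n)}\in K\right\}. \]

\begin{Corollary}
If a compact set $K\subset\C^d$ is of type $\phi,$ then
\begin{equation}\label{vdm}
{\cal V}_n(K)\ge e^{-CN(n)\phi(n)}
\end{equation}
for all $n\ge1.$ Conversely, if (\ref{vdm}) holds for $n=2^j$ and all large
$j,$ then $K$ is of type $\phi.$
\end{Corollary}

\pf List the monomials of degree at most $n$ as $e_1,\dots,e_{N(n)}.$ We choose
points $z_1,z_2,\dots\in K$ successively, writing $D_0=1$ and
$D_i=\det[e_p(z_q)]_{p,q\le i}.$ Suppose that $D_{i-1}\ne0.$ As a function of
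$z_i,$ the quotient $D_i/D_{i-1}$ is a polynomial in which $e_i$ has
coefficient one, so its maximum on the unit torus is at least one. By
Lemma 2.1 and (\ref{type}) we can choose $z_i\in K$ with
$|D_i/D_{i-1}|\ge e^{-C\phi(n)}.$ This proves (\ref{vdm}). The converse is
Theorem 2.3, with $T_n$ given by evaluation at points where ${\cal V}_n(K)$ is
attained.\eop

\rem For $\phi(n)=n$ this is the theorem of Levenberg and Taylor [LT] that a
compact set is non-pluripolar exactly when its transfinite diameter is
positive. The use of multiplication to compare small polynomials with
Vandermonde determinants goes back to Zaharjuta [Z].

\medskip On an analytic manifold the type does not depend on the piece chosen.

\begin{Lemma}
Let $F:\Omega\to X$ be holomorphic on a domain $\Omega\subset\C^m,$ and let
$A,B\subset\Omega$ be compact, with $B$ non-pluripolar (for example a cube in
$\R^m$). If $F(A)$ is of type $\phi,$ then so is $F(B).$
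\end{Lemma}

\pf Choose a domain $\Omega'$ containing $A\cup B$ and relatively compact in
$\Omega.$ By the two constants theorem for the relative extremal function of
$B$ (see [K, \S4.5]), there is a $\tau\in(0,1)$ such that
$\|w\|_A\le\|w\|_B^\tau\|w\|_{\Omega'}^{1-\tau}$ for all $w$ holomorphic on
$\Omega.$ For $w=P\circ F,$ $P\in\cP_n,$ this gives
\[ e^{-C\phi(n)}\|P\|\le\|P\|_{F(B)}^\tau\,(C^n\|P\|)^{1-\tau}, \]
and (\ref{type}) follows for $F(B).$\eop

We next show that a single set of type $n^\sigma$ produces a great many others.

\begin{Lemma}
Let $p_j$ be monic polynomials in one variable, of degrees $D_j\ge1,$ and let
$L_j>0$ satisfy $\sum_j1/L_j<\infty.$ Then the set of $\lambda\in\C$ such that
$|p_j(\lambda)|<e^{-D_jL_j}$ for infinitely many $j$ has logarithmic capacity
zero.
\end{Lemma}

\pf Let
\[ v_j(\lambda)=\frac1{D_j}\sum_{p_j(\zeta)=0}
\ln\frac{|\lambda-\zeta|}{1+|\zeta|}, \]
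the zeros being repeated according to multiplicity. Then
$v_j(\lambda)\le\ln(1+|\lambda|),$ and the mean of $v_j$ over the unit circle
is at least $-\ln2.$ Hence $v=\sum_jv_j/L_j$ is subharmonic on $\C$ and not
identically $-\infty.$ At a point of the set in question, infinitely many
terms of this series are less than $-1,$ so $v=-\infty$ there.\eop

\begin{Theorem}
Let $X=\C^d$ and $\phi(n)=n^\sigma$ with $\sigma>1.$ Suppose that $f,g$ are
continuous maps from a compact space $S$ to $\C^d,$ and that $g(S)$ is of type
$\phi.$ Then $(f+\lambda g)(S)$ is of type $\phi$ for all $\lambda\in\C$
outside a set of logarithmic capacity zero.
\end{Theorem}

\pf For $n=2^j$ choose $x_1,\dots,x_{N(n)}\in S$ such that ${\cal V}_n(g(S))$
is attained at the points $g(x_i).$ As a polynomial in $\lambda,$ the entry
$(f(x_i)+\lambda g(x_i))^\alpha$ is $\lambda^{|\alpha|}g(x_i)^\alpha$ plus
terms of lower degree. Therefore
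\[ \det[(f(x_i)+\lambda g(x_i))^\alpha]=p_j(\lambda)\det[g(x_i)^\alpha], \]
where $p_j$ is monic of degree $D_j=\sum_{|\alpha|\le n}|\alpha|\le nN(n).$
Apply Lemma 2.6 with $L_j=\phi(n)/n=2^{j(\sigma-1)}.$ For $\lambda$ outside a
set of capacity zero and all large $j$ we get
$|p_j(\lambda)|\ge e^{-N(n)\phi(n)},$ and so
\[ {\cal V}_n((f+\lambda g)(S))\ge e^{-N(n)\phi(n)}{\cal V}_n(g(S)). \]
The two parts of Corollary 2.4 complete the proof.\eop

\section{Random Power Series}

In this section $X=\C^d$ and $1\le m<d.$ Our aim is to construct one
$m$-dimensional analytic manifold of type $n^{d/m}.$ We begin with a monomial
map, which is allowed to depend on the degree.

\begin{Lemma}
For every $n\ge1$ there are non-zero $a_1,\dots,a_d\in\Z_+^m$ with
$|a_j|\le C(m,d)\,n^{d/m-1}$ such that the vectors $\sum_j\alpha_ja_j,$ for
$\alpha\in\Z_+^d$ and $|\alpha|\le n,$ are all different.
\end{Lemma}

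Here, as usual, the length $|\cdot|$ of a multi-index is the sum of its entries.

\medskip\pf Let $b$ be the least positive integer with $b^m>n.$ Let $a_j$ be
the vector of the $m$ partial derivatives of order $m-1$ of the monomial
$u^{j-1}v^{d-j},$ evaluated at $(u,v)=(b,1).$ Its entries are non-negative
integers, not all zero, and are at most $Cb^{d-m}\le C'n^{d/m-1}.$

Suppose that $\sum_j\nu_ja_j=0$ with integers $|\nu_j|\le n,$ and put
$G(u,v)=\sum_j\nu_ju^{j-1}v^{d-j}.$ All derivatives of $G$ of order $m-1$
vanish at $(b,1).$ By Euler's identity for homogeneous polynomials, so do those
of lower order. Hence the monic polynomial $(u-b)^m$ divides $G(u,1)$ in
$\Z[u].$ If $G\ne0,$ the lowest non-zero coefficient of $G(u,1)$ is then a
multiple of $b^m>n,$ which is impossible. Thus all $\nu_j=0.$\eop

Now consider a graph with indeterminate coefficients,
\begin{equation}\label{graph}
g(z)=(z,h(z)),\qquad h(z)=\sum_{\beta\in\Z_+^m}b_\beta z^\beta,\quad
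b_\beta\in\C^{d-m}.
\end{equation}
We write $[w]_\beta$ for the coefficient of $z^\beta$ in a power series $w.$

\begin{Lemma}
For every $n\ge1$ there are an integer $k(n)\le C(m,d)\,n^{d/m}$ and a set
$A_n$ of $N(n)$ multi-indices $\beta,$ all with $|\beta|\le k(n),$ such that
\[ \Delta_n=\det\big([g^\alpha]_\beta\big)_{\beta\in A_n,\,|\alpha|\le n} \]
is not identically zero as a polynomial in the components of the $b_\beta.$
If $m=1$ we may take $k(n)=N(n)-1.$
\end{Lemma}

\pf Call a holomorphic germ $F:(\C^m,0)\to\C^d$ {\it $k$-separating} if for no
non-zero $P\in\cP_n$ do all the coefficients $[P\circ F]_\beta,$
$|\beta|\le k,$ vanish. We must find a $k(n)$-separating germ of the form
(\ref{graph}).

By Lemma 3.1, $F=(z^{a_1},\dots,z^{a_d})$ is $k$-separating for
$k=n\max_j|a_j|.$ This property is expressed by the non-vanishing of a minor,
so it survives a small change of the linear part of $F.$ We may thus assume
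that $(F_1,\dots,F_m)$ vanishes at $0$ and is locally invertible there.
Composing $F$ with the local inverse does not change orders of vanishing, and
produces a germ of the form (\ref{graph}).

For $m=1$ we argue as in [BBL, Lemma 2.8]. Take
$F=(z,e^{\omega_2z},\dots,e^{\omega_dz})$ with the $\omega_j$ linearly
independent over the rationals. The $N(n)$ functions $F^\alpha,$
$|\alpha|\le n,$ form a fundamental system of solutions of a linear
differential equation of order $N(n)$ with constant coefficients. Their
Wronskian does not vanish, so $F$ is $(N(n)-1)$-separating.\eop

To pass from non-vanishing to a lower bound we use an elementary estimate of
Cartan--Remez type, which does not depend on the number of variables.

\begin{Lemma}
Let $\Delta\ne0$ be a complex polynomial of degree at most $D,$ where
$D\ge1,$ all of whose non-zero coefficients have modulus at least $a>0.$ If its
variables are independent and uniformly distributed on $[-1,1],$ then
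\[ {\rm Prob}\big(|\Delta|<a\,n^{-4D}\big)\le2n^{-2}\qquad(n\ge1). \]
\end{Lemma}

\pf By Chebyshev's inequality it suffices to show that
\[ \E|\Delta|^{-1/(2D)}\le2^{(\deg\Delta)/D}a^{-1/(2D)}. \]
We use induction on the number of variables, the case of a constant being
clear. Let $q$ be the degree of $\Delta$ in its first variable $x,$ and let
$\Delta_0(y)$ be the coefficient of $x^q,$ where $y$ denotes the other
variables. For almost every $y$ we have
$\Delta=\Delta_0(y)\prod_{i=1}^q(x-\zeta_i).$ Since
$\frac12\int_{-1}^1|x-\zeta|^{-1/2}dx\le2$ for every $\zeta\in\C,$ H\"older's
inequality gives
\[ \frac12\int_{-1}^1|\Delta|^{-1/(2D)}dx\le2^{q/D}|\Delta_0(y)|^{-1/(2D)}. \]
Now apply the inductive hypothesis to $\Delta_0,$ whose degree is at most
$\deg\Delta-q.$\eop

\begin{Lemma}
Let $t:\Z_+\to[1,\infty)$ be non-decreasing. In (\ref{graph}) take
$b_\beta=c_\beta\,t(|\beta|)^{-|\beta|},$ where the components of the $c_\beta$
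are independent and uniformly distributed on $[-1,1].$ Then almost surely, for
all large $n,$
\[ |\Delta_n|\ge n^{-4nN(n)}\,t(k(n))^{-S_n},\qquad\hbox{where}\quad
S_n=\sum_{\beta\in A_n}|\beta|\le N(n)k(n). \]
\end{Lemma}

\pf The entry $[g^\alpha]_\beta$ is a sum of products of at most $n$ components
of vectors $b_{\beta'},$ and in each product the lengths $|\beta'|$ add up to
at most $|\beta|.$ Hence $\Delta_n$ has integer coefficients and degree at most
$nN(n).$ In each of its monomials the lengths $|\beta'|$ are at most $k(n)$ and
add up to at most $S_n.$ So, as a polynomial in the components of the
$c_\beta,$ all its non-zero coefficients have modulus at least
$t(k(n))^{-S_n}.$ The result follows from Lemma 3.3 and the Borel--Cantelli
lemma.\eop

\begin{Theorem}
There is a real analytic map $g:(-1,1)^m\to\R^d$ such that $g(U)$ is of type
$n^{d/m}$ for every compact set $U\subset(-1,1)^m$ with non-empty interior.
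\end{Theorem}

\pf Take $t\equiv1$ in Lemma 3.4 and fix coefficients for which its conclusion
holds. Then $g$ is holomorphic in the open unit polydisk and real at real
points. Let $K$ be the image under $g$ of the closed polydisk of radius $1/2,$
and let $T_nQ=([Q\circ g]_\beta)_{\beta\in A_n}.$ By Cauchy's estimates
$|T_nQ|\le2^{k(n)}\|Q\|_K,$ while $|\det T_n|=|\Delta_n|\ge n^{-4nN(n)}$ for
large $n.$ Both $k(n)$ and $n\ln n$ are $O(n^{d/m}),$ so $K$ is of type
$n^{d/m}$ by Theorem 2.3. Lemma 2.5 transfers this to $g(U).$\eop

\section{Markov Inequalities}

We now pass from the extremal function to the Markov factors. The upper bounds
follow the argument of [BBL, Theorem 2.9], and the lower bound is a dimension
count of the kind used in [BLMT].

\begin{Theorem}
Suppose that $M\subset X\cap\R^d$ is a compact real analytic manifold of
dimension $m\ge1$ which is of type $\phi.$ Then
\[ cN(n)^{1/m}\le\mu_n(M)\le C\phi(n)^2. \]
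If $M$ has no boundary, then $\mu_n(M)\le C\phi(n).$
\end{Theorem}

\pf Let $G(s)=\ln|s+\sqrt{s^2-1}|$ be the Green function of $[-1,1],$ and let
${\cal E}$ be the closed ellipse $\{G\le1\}.$ Put $s_0=0$ if $M$ has no
boundary and $s_0=1$ otherwise. For every $a\in M$ there are arcs
$\sigma_1,\dots,\sigma_m:[-1,1]\to M$ with $\sigma_i(s_0)=a$ such that
\begin{itemize}
\item each $\sigma_i$ extends holomorphically to a neighbourhood of
${\cal E},$ and maps ${\cal E}$ into a compact subset of $X$ that does not
depend on $a$;
\item each unit tangent vector at $a$ is a linear combination of the
$\sigma_i'(s_0),$ with coefficients bounded independently of $a.$
\end{itemize}
Indeed, cover $M$ by finitely many analytic charts and take the images of
segments of a fixed small length. If there is no boundary, use segments
parallel to the axes and centred at the given point. Otherwise use segments
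issuing from that point in $m$ independent directions of an interior cone of
fixed aperture. The extensions take their values in $X$ by analytic
continuation.

Let $P\in\cP_n$ with $\|P\|_M=1,$ and let $w=P\circ\sigma_i.$ Then $|w|\le1$
on $[-1,1],$ and $|w|\le e^{C\phi(n)}$ on ${\cal E}$ by (\ref{type}) and
Lemma 2.1. The maximum principle in ${\cal E}\setminus[-1,1]$ gives
\[ \ln|w(s)|\le C\phi(n)G(s)\qquad(s\in{\cal E}). \]
Now $G(s)\le C|s|$ near $0$ and $G(s)\le C|s-1|^{1/2}$ near $1.$ Thus
$|w|\le C$ on the disks $|s|\le c/\phi(n)$ and $|s-1|\le c/\phi(n)^2.$ By
Cauchy's estimate $|w'(0)|\le C\phi(n)$ and $|w'(1)|\le C\phi(n)^2,$ which
proves the upper bounds.

For the lower bound we may assume that $n$ is large, since
$\mu_n(M)\ge\mu_1(M)>0.$ There is a set $Y\subset M$ of fewer than $N(n)$
points such that each point of $M$ is joined to $Y$ by a path in $M$ of length
at most $\delta=CN(n)^{-1/m}.$ Some non-zero $P\in\cP_n$ vanishes on $Y,$ and
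$\|P\|_M>0$ by (\ref{type}). Integrating along these paths we find that
$\|P\|_M\le\delta\mu_n(M)\|P\|_M,$ so that $\mu_n(M)\ge1/\delta.$\eop

\noindent{\bf Proof of Theorem 1.2.} Let $g$ be the map of Theorem 3.5. The
compact set $\pi(M)\subset(-1,1)^m$ has interior points, so $g(\pi(M))$ is of
type $n^{d/m}.$ Apply Theorem 2.7 with $S=M$ to the inclusion map and the map
$g\circ\pi.$ It shows that $M_\lambda$ is of type $n^{d/m}$ for all $\lambda$
outside a set of capacity zero. Since $N(n)=\binom{n+d}{d},$ Theorem 4.1 gives
the stated bounds.\eop

If $M$ is a sphere and $d=m+1,$ then for these $\lambda$ the factors
$\mu_n(M_\lambda)$ are not $O(n).$ By Theorem 1.1, $M_\lambda$ is not
algebraic, and Corollary 1.3 follows.

\section{Entire Graphs and Trajectories}

We shall count zeros by a standard form of Jensen's inequality. If
$w\not\equiv0$ is holomorphic on $|z|\le\rho$ and has $Z$ zeros in $|z|\le r,$
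where $0<2r<\rho,$ then
\begin{equation}\label{jensen}
Z\ln\frac{\rho}{2r}\le\ln\frac{\max_{|z|\le\rho}|w|}{\max_{|z|\le r}|w|}.
\end{equation}
Indeed, each of the corresponding Blaschke factors for the larger disk has
modulus at most $2r/\rho$ on the smaller one.

\medskip\noindent{\bf Proof of Theorem 1.4.} Take $X=\C^d$ and
$t(j)=\ln(j+3),$ and fix coefficients for which the conclusion of Lemma 3.4
holds. Write $g=(z,h)$ and $\phi(n)=n^{d/m}.$

On the polydisk of radius $R\ge1$ the components of $h$ are bounded by
$\sum_j(j+1)^m(R/t(j))^j.$ The terms with $t(j)\ge2R$ have a bounded sum, and
the others have $j<e^{2R}.$ Hence $|g|\le\exp(e^{3R})$ on this polydisk when
$R$ is large. We choose
\[ R=\frac13\left(\frac dm-1\right)\ln n,\qquad\hbox{so that}\qquad
e^{3R}=\frac{\phi(n)}{n}. \]
By the classical Bernstein--Walsh inequality for polydisks and Lemma 2.1,
\begin{equation}\label{upper}
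M_Q(R)\le e^{C\phi(n)}\|Q\|\qquad(Q\in\cP_{2n})
\end{equation}
for large $n.$

Fix $0<r_1<r_2$ and $0<\eta\le1,$ and let $n$ be so large that $R>r_2.$ Put
$s=\lceil\eta n\rceil,$ $n'=n+s$ and $k=k(n'),$ and define
\[ TQ=\big(R^{|\beta|}[Q\circ g]_\beta\big)_{\beta\in A_{n'}}\qquad
(Q\in\cP_{n'}). \]
Then $|TQ|\le M_Q(R)\le e^{C\phi(n)}\|Q\|.$ Since $R/t(k)\ge c,$ Lemma 3.4
gives
\[ |\det T|=R^{S_{n'}}|\Delta_{n'}|\ge(n')^{-4n'N(n')}
\left(\frac{R}{t(k)}\right)^{S_{n'}}\ge e^{-CN(n')\phi(n)}. \]
For $0\ne P\in\cP_n$ and $Q\in\cP_s,$ Cauchy's estimates at radius $r_2$ and
(\ref{upper}) give
\[ |T(PQ)|\le(R/r_2)^kM_P(r_2)\,e^{C\phi(n)}\|Q\|. \]
Lemma 2.2 now shows that
$\|P\|\le(R/r_2)^ke^{C_\eta\phi(n)}M_P(r_2).$ In particular
$P\circ g\not\equiv0,$ and by (\ref{upper}), after enlarging $C_\eta,$
\[ \ln\frac{M_P(R)}{M_P(r_2)}\le k\ln\frac{R}{r_2}+C_\eta\phi(n). \]
Since $\ln M_P(r)$ is a convex function of $\ln r,$ and $R\to\infty,$ we
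conclude that
\[ B_n(r_1,r_2)\le k+\frac{C_\eta\phi(n)}{\ln(R/r_2)}
=k(n+\lceil\eta n\rceil)+o(\phi(n)). \]
Taking $\eta=1$ gives the upper bound in general. If $m=1$ then
$k(n)=N(n)-1,$ and letting $\eta\to0$ gives
$B_n(r_1,r_2)\le(1+o(1))n^d/d!.$

In the other direction, if $\binom{l-1+m}{m}<N(n),$ then for some non-zero
$P\in\cP_n$ the function $P\circ g$ vanishes to order at least $l$ at $0.$ The
Schwarz lemma gives $B_n(r_1,r_2)\ge l.$ We may take $l\ge cn^{d/m}$ in
general, and $l=N(n)-1$ if $m=1.$

Finally let $m=1,$ and let $Z_n$ be the largest number of zeros in $|z|\le r.$
We have just seen that $Z_n\ge N(n)-1.$ By (\ref{jensen}),
$Z_n\ln(\rho/2r)\le B_n(r,\rho)\ln(\rho/r)$ for each $\rho>2r.$ Letting first
$n$ and then $\rho$ tend to infinity we obtain $Z_n\sim n^d/d!.$\eop

For trajectories, the place of Lemma 3.2 is taken by Nesterenko's multiplicity
estimate at a non-singular point, which we quote.

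\medskip\noindent{\bf Theorem.} ([N]) {\it Let $\gamma$ be a non-constant
holomorphic solution, near $0\in\C,$ of a polynomial system
$\gamma'=\xi(\gamma),$ and let $\kappa$ be the dimension of the Zariski closure
of its image. There is a constant $C$ such that $P\circ\gamma$ vanishes at $0$
to order at most $Cn^\kappa$ whenever $\deg P\le n$ and
$P\circ\gamma\not\equiv0.$}

\medskip\noindent{\bf Proof of Theorem 1.5.} Let $X$ be the Zariski closure of
$\gamma(\Omega),$ which is irreducible, and let $\phi(n)=n^\kappa\ln(n+2).$ Let
$K$ be the image under $\gamma$ of a small closed disk about $0.$ We claim that
$K$ is of type $\phi.$

Regard $\xi$ as a derivation, so that
$[Q\circ\gamma]_j=(\xi^jQ)(\gamma(0))/j!.$ Let $\mathbb K$ be a number field
containing the coefficients of $\xi,$ and also the coordinates of $\gamma(0)$
when these are algebraic. Say that $x\in\mathbb K$ has {\it size} at most $L$
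if all its conjugates have modulus at most $e^L$ and $qx$ is an algebraic
integer for some positive integer $q\le e^L.$ If $x\ne0,$ taking the norm of
$qx$ gives Liouville's inequality $|x|\ge e^{-2[\mathbb K:\mathbb Q]L}.$

Suppose that $k\ge n\ge2,$ $|\alpha|\le n$ and $j\le k.$ By induction on $j,$
the polynomial $\xi^jz^\alpha$ has degree at most $Ck,$ and under every
embedding of $\mathbb K$ in $\C$ the moduli of its coefficients add up to at
most $(Ck)^k.$ Moreover these coefficients have the common denominator $q_0^k,$
for a fixed integer $q_0.$ Consequently, if $W$ is an $N\times N$ determinant
with such entries, then each coefficient of $W$ has size at most $CNk\ln k.$
The same is true of $W(\gamma(0))$ when $\gamma(0)$ is algebraic.

Suppose first that $\gamma(0)$ is algebraic. By Nesterenko's theorem there is
an integer $k,$ with $n\le k\le Cn^\kappa,$ for which the map
$Q\mapsto([Q\circ\gamma]_j)_{j\le k}$ is injective on $\cP_n.$ Select
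$N=N(n)$ of its components so as to obtain an invertible map $T_n,$ and select
monomials forming a basis of $\cP_n.$ The determinant of $T_n$ in this basis is
a non-zero number $W(\gamma(0))$ as above, divided by a product of $N$
factorials, each at most $k!.$ Hence
\begin{equation}\label{arith}
|\det T_n|\ge e^{-CNk\ln k}\ge e^{-C'N\phi(n)}.
\end{equation}
Cauchy's estimates give $|T_nQ|\le C^k\|Q\|_K,$ and the claim follows from
Theorem 2.3.

Suppose next that $\xi$ has a Zariski dense trajectory, and put
$N=\binom{n+d}{d}.$ The monomials are linearly independent along that
trajectory, so the Wronskian
$W_n=\det(\xi^jz^\alpha)_{0\le j<N,\,|\alpha|\le n}$ is a non-zero polynomial.
Its degree is at most $CN^2,$ and its non-zero coefficients have modulus at
least $e^{-CN^2\ln N}.$ Apply Lemma 3.3 and the Borel--Cantelli lemma to
$W_n(\rho x)$ for each $\rho=1,2,\dots.$ We find that for almost every
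$x\in\R^d$ the inequality $|W_n(x)|\ge e^{-CN^2\ln N}$ holds for all large $n.$
If $\gamma(0)$ is such a point, then $X=\C^d,$ and for large $n$ the map
$T_nQ=([Q\circ\gamma]_j)_{j<N}$ satisfies (\ref{arith}) with $k=N.$ The claim
follows as before.

By Lemma 2.5, the image under $\gamma$ of any closed disk or interval in
$\Omega$ is of type $\phi.$ To prove (a), cover $A$ by finitely many closed
disks $D$ such that the concentric closed disks $D'$ of four times the radius
lie in $\Omega.$ By Lemma 2.1 and (\ref{type}),
$\|P\circ\gamma\|_{D'}\le e^{C\phi(n)}\|P\circ\gamma\|_D,$ and (\ref{jensen})
bounds the number of zeros in $D$ by $C\phi(n).$ As for (b), $\gamma'$ does not
vanish, so by the uniqueness of solutions $M$ is an embedded analytic arc or
closed curve. Theorem 4.1 then applies with $m=1.$\eop

\section{Concluding Remarks}

Theorem 1.2 has a consequence for discretization. On a manifold $M_\lambda$
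without boundary, with $\lambda$ non-exceptional, every $cn^{-d/m}$-dense
subset $Y$ satisfies $\|P\|_{M_\lambda}\le2\|P\|_Y$ for $\deg P\le n,$ provided
$c$ is small enough. Thus evenly spread points give norming sets of cardinality
$O(n^d),$ which is the order of the dimension of $\cP_n.$

Several questions are not answered here. Corollary 2.4 and Theorem 4.1 give a
sufficient condition for an individual analytic manifold to admit a tangential
Markov inequality, but we do not have a necessary and sufficient one. We have
not shown that the exponent $2d/m$ is best possible for almost every manifold
with boundary, although we expect that it is. Finally, we conjecture that the
estimates of Theorem 1.5 hold without the logarithms, for every trajectory of
every polynomial vector field with complex coefficients. This would require a
further idea, since curves such as $(e^x,e^{\omega x}),$ with $\omega$
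irrational but extremely well approximated by rationals, are not of type
$n^\sigma$ for any $\sigma.$

\bigskip
\centerline{\bf REFERENCES}
\begin{description}

\item{[BP]} Bia{\l}as-Cie\.z, L. and Pierzcha{\l}a, R., {\it H\"older
continuity of Green functions for Markov sets}, arXiv:2611.33131 (2026).

\item{[Bi]} Binyamini, G., {\it Zero counting and invariant sets of
differential equations}, {\bf Int. Math. Res. Not.} (2019), 4119--4158.

\item{[BS]} Binyamini, G. and Salant, Y., {\it Sharp zero estimates for
trajectories of polynomial vector fields}, arXiv:2609.24148 (2026).

\item{[BBL]} Bos, L., Brudnyi, A. and Levenberg, N., {\it A tangential Markov
inequality on exponential curves}, arXiv:math/0104238 (2001).

\item{[BBLT]} Bos, L., Brudnyi, A., Levenberg, N. and Totik, V.,
{\it Tangential Markov inequalities on transcendental curves},
{\bf Constr. Approx.}, 19 (2003), 339--354.

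\item{[BLMT]} Bos, L., Levenberg, N., Milman, P. and Taylor, B.A.,
{\it Tangential Markov inequalities characterize algebraic submanifolds of
$\R^N$}, {\bf Indiana Univ. Math. J.}, 44 (1995), 115--138.

\item{[Br]} Brudnyi, A., {\it Bernstein type inequalities for restrictions of
polynomials to complex submanifolds of $\C^N$}, {\bf J. Approx. Theory}, 225
(2018), 106--147; arXiv:1612.08736.

\item{[CP1]} Coman, D. and Poletsky, E.A., {\it Bernstein--Walsh inequalities
and the exponential curve in $\C^2$}, {\bf Proc. Amer. Math. Soc.}, 131 (2003),
879--887.

\item{[CP2]} Coman, D. and Poletsky, E.A., {\it Transcendence measures and
algebraic growth of entire functions}, {\bf Invent. Math.}, 170 (2007),
103--145.

\item{[CY]} Comte, G. and Yomdin, Y., {\it Zeroes and rational points of
analytic functions}, {\bf Ann. Inst. Fourier}, 68 (2018), 2445--2476.

\item{[K]} Klimek, M., {\bf Pluripotential Theory}, Oxford, 1991.

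\item{[LT]} Levenberg, N. and Taylor, B.A., {\it Comparison of capacities in
$\C^n$}, in {\bf Analyse Complexe (Toulouse, 1983)}, Lecture Notes in Math.
1094, Springer, 1984, 162--172.

\item{[N]} Nesterenko, Yu.V., {\it Estimates for the number of zeros of certain
functions}, in {\bf New Advances in Transcendence Theory}, A. Baker ed.,
Cambridge U. Press, 1988, 263--269.

\item{[Sa]} Sadullaev, A., {\it An estimate for polynomials on analytic sets},
{\bf Math. USSR Izv.}, 20 (1983), 493--502.

\item{[Z]} Zaharjuta, V.P., {\it Transfinite diameter, Chebyshev constants, and
capacity for compacta in $\C^n$}, {\bf Math. USSR Sb.}, 25 (1975), 350--364.

\end{description}

\end{document}
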